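\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\sgn}{sgn}

\title{A comparison proof of the sharp interface limit\\
of the mass conserved Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Hilhorst and Logak proved that solutions of the mass conserved
Allen--Cahn equation with suitable initial data converge to volume preserving
mean curvature flow, as long as that flow is smooth. We give a short elementary
proof, with no asymptotic expansion, spectral estimate or relative entropy. We
treat the Lagrange multiplier as a given forcing term, trap the solution between
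two travelling waves, and locate these waves by conservation of mass. The
initial data need not have a prescribed profile.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be a smooth bounded domain with outer normal
$\nu$. This paper concerns the behaviour for small $\e>0$ of the solution of
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
u^\e_t=\Delta u^\e+\e^{-2}\big(f(u^\e)-\mu^\e(t)\big)&\text{in }\Omega\times(0,T],\\[2pt]
\partial_\nu u^\e=0&\text{on }\partial\Omega\times(0,T],\\[2pt]
u^\e(\cdot,0)=g^\e&\text{in }\Omega,
\end{array}\right.
\end{equation}
in which the Lagrange multiplier is
\[
\mu^\e(t)=\frac1{|\Omega|}\int_\Omega f(u^\e(x,t))\,dx .
\]
The nonlinearity is $f=-F'$, where
\begin{equation}\label{F}
F\in C^\infty(\R),\qquad F(\pm1)=f(\pm1)=0,\qquad f'(\pm1)<0,\qquad
F>0\ \text{ on }(-1,1).
\end{equation}
Rubinstein and Sternberg \cite{RS} introduced \eqref{P} to describe phase
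separation. Integrating the equation against $1$ and then against $u^\e_t$ gives
\begin{equation}\label{laws}
\frac{d}{dt}\int_\Omega u^\e=0,\qquad
\frac{d}{dt}E(u^\e)=-\e^2\int_\Omega (u^\e_t)^2,\qquad
E(w):=\int_\Omega\Big(\frac{\e^2}2|\nabla w|^2+F(w)\Big).
\end{equation}
(Our $E$ is $\e$ times the usual interfacial energy.)

The limit problem is the volume preserving mean curvature flow of closed
hypersurfaces $\gamma_t$,
\begin{equation}\label{flow}
V=H-h(t)\quad\text{on }\gamma_t,\qquad
h(t):=\frac1{|\gamma_t|}\int_{\gamma_t}H .
\end{equation}
Here $V$ is the inward normal velocity and $H$ is the sum of the principal
curvatures, positive for spheres. See \cite{ES} for local existence and
\cite{Hu} for global existence in the convex case. We write $\chi(x,t)=-1$ for
$x$ inside $\gamma_t$ and $\chi(x,t)=1$ for $x$ outside $\gamma_t$.

The convergence of \eqref{P} to \eqref{flow} was proved by Bronsard and Stoth
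\cite{BS} under radial symmetry, and by Chen, Hilhorst and Logak \cite{CHL} for
an arbitrary smooth flow; see also Okada \cite{Ok}. Laux and Simon \cite{LS}
obtained a weak solution of \eqref{flow} in the limit, assuming that the
energies converge. For a different equation, in which the multiplier carries the
weight $\sqrt{F(u^\e)}$, there are results of Golovaty \cite{Go}, Alfaro and
Alifrangis \cite{AA}, and Kroemer and Laux \cite{KL}. The last of these uses the
relative entropy method of \cite{FLS}. We prove the following theorem, whose
first assertion is Theorem~1 of \cite{CHL}.

\begin{thm}\label{main}
Assume \eqref{F}, and let $\Gamma=\bigcup_{0\le t\le T}(\gamma_t\times\{t\})$ be
a smooth solution of \eqref{flow} with $\gamma_t\subset\subset\Omega$ for
$0\le t\le T$. There are continuous initial data $\{g^\e\}_{0<\e\le1}$ for which
the solutions of \eqref{P} satisfy
\begin{equation}\label{limit}
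\lim_{\e\to0}u^\e(x,t)=\chi(x,t)\qquad
\text{for all }t\in[0,T],\ x\in\bar\Omega\setminus\gamma_t .
\end{equation}
In fact one may take any family $g^\e\in C^1(\bar\Omega)$ such that
\begin{equation}\label{data}
|g^\e|\le1,\qquad \e\|\nabla g^\e\|_{L^2(\Omega)}\to0,\qquad
g^\e\to\chi(\cdot,0)\ \text{ locally uniformly in }\bar\Omega\setminus\gamma_0,
\end{equation}
and the convergence is then locally uniform in
$(\bar\Omega\times[0,T])\setminus\Gamma$.
\end{thm}

Problem \eqref{P} does not preserve the order of solutions. For this reason the
proof in \cite{CHL} builds an approximate solution by matched expansions to an
order $k>\max\{4,n\}$, and controls the error with the spectral estimate of
\cite{MS,Ch94}. However, once $u^\e$ is fixed, $\mu^\e$ is just a function of
time, and the local equation with this forcing term does obey the comparison
principle. The difficulty is that little is known about $\mu^\e$. We show that
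the two identities \eqref{laws} tell us enough. The argument has three steps.
\begin{enumerate}
\item The energy identity shows that $\mu^\e$ is small in $L^\infty(0,T)$ and
that $\e(\mu^\e)'$ is small in $L^2(0,T)$.
\item These bounds let us trap $u^\e$ between two travelling waves of the
nonlinearity $f-\mu^\e(t)$, placed at signed distances $a(t)\pm p(t)$ from
$\gamma_t$. The drift $a$ is an integral involving $\mu^\e/\e$, which we do not
estimate directly. The half-gap $p$ solves $p'=L(|a|+p)$, with $L$ a constant,
up to a term that is small in $L^1(0,T)$.
\item The mass of $u^\e$ and the volume inside $\gamma_t$ are both constant, so
the two waves cannot both move away to the same side of $\gamma_t$. This gives
$|a|\le p+o(1)$, and then $a$ and $p$ are small by Gronwall's inequality.
\end{enumerate}

The tools of step 2 come from earlier work. Barriers made of travelling waves of
a perturbed nonlinearity appear in \cite{BSS} and, for another nonlocal
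equation, in \cite{CHL97}. They were applied to a rapidly varying forcing term
by Funaki \cite{Fu}, Weber \cite{We}, and Lions and Souganidis \cite{LiS}. Our
computation is closest to that of \cite{We}, which uses a pointwise bound on the
derivative of the forcing. Coupling a vertical correction $q$ to a horizontal
shift $p$ is the device of Fife and McLeod \cite{FM}; see \cite{Ch92,AHM} for
barriers around curved interfaces. The primitive of the forcing is subtracted
from the distance function in \cite{DLN}, and the multiplier of \eqref{flow} is
treated as a given forcing in \cite{KK}. What is new here, to our knowledge, is
that steps 1 and 3 close such a construction for \eqref{P}.

Section 2 contains step 1. Sections 3 and 4 collect elementary facts on
travelling waves and on the distance function. Steps 2 and 3 are carried out in
Section 5, and the travelling waves are constructed in the appendix. From the
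theory of parabolic equations we use only the well-posedness of semilinear
problems and the classical comparison principle. Throughout, $C$ denotes a
positive constant that depends only on $f$, $\Omega$ and $\Gamma$.

\section{Estimates for the multiplier}

Since $f'(\pm1)<0$, we can fix a small $r>0$ and change $f$ smoothly outside
$[-1-r,1+r]$ so that $f'(u)<0$ for $|u|\ge1$ and $f'(u)$ is constant for large
$|u|$. We work with the modified $f$ from now on. We shall find that
$|u^\e|\le1+r$ for small $\e$, so that the change has no effect on the solution.

Now $F\ge0$ on $\R$ and $\Lambda:=\sup|f'|<\infty$. By Taylor's formula,
$0\le F(u+f(u)/\Lambda)\le F(u)-f(u)^2/(2\Lambda)$, so that
\begin{equation}\label{fF}
f^2\le2\Lambda F\quad\text{on }\R .
\end{equation}
As $f$ is globally Lipschitz, \eqref{P} has a unique solution for each
$g^\e\in C^1(\bar\Omega)$. It belongs to
$C(\bar\Omega\times[0,T])\cap C([0,T];H^1(\Omega))$ and is smooth for $t>0$. In
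particular $\mu^\e\in C([0,T])\cap C^1((0,T])$. When $\e$ is fixed we write
$u,\mu,g$ for $u^\e,\mu^\e,g^\e$.

\begin{lem}\label{mult}
If $\eta>0$ and $E(g)\le\eta^2$, then
$\|\mu\|_{L^\infty(0,T)}+\e\|\mu'\|_{L^2(0,T)}\le C\eta$.
\end{lem}

\begin{proof}
By \eqref{laws}, both $\int_\Omega F(u(\cdot,t))$ and
$\e^2\int_0^T\!\int_\Omega u_t^2$ are at most $\eta^2$. It remains to note that,
by the Cauchy--Schwarz inequality and \eqref{fF},
\[
\mu^2\le\frac{2\Lambda}{|\Omega|}\int_\Omega F(u),\qquad
(\mu')^2=\Big(\frac1{|\Omega|}\int_\Omega f'(u)u_t\Big)^2
\le\frac{\Lambda^2}{|\Omega|}\int_\Omega u_t^2 .\qedhere
\]
\end{proof}

\section{Travelling waves}

Let $\theta:\R\to(-1,1)$ be the solution of $\theta'=\sqrt{2F(\theta)}$ with
$\theta(0)=0$. It is increasing, $\theta(\pm\infty)=\pm1$, and
$\theta''+f(\theta)=0$. When a small constant $m$ is subtracted from $f$, this
standing wave becomes a travelling wave. The next lemma is classical when $f$
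has three zeros (see \cite{BSS,CHL97}). Appendix A proves it under \eqref{F}.
We write $C^k_b(\R)$ for the space of functions with bounded continuous
derivatives of orders $0,\dots,k$.

\begin{lem}\label{wave}
There are positive constants $m_0,\alpha,\beta,A$ and a $C^1$ map
$m\mapsto(U(\cdot,m),c(m))$ from $[-m_0,m_0]$ to $C^2_b(\R)\times\R$, with
$U(\cdot,0)=\theta$, such that for all $z\in\R$ and $|m|,|\xi|\le m_0$,
\begin{gather}
U_{zz}+c(m)U_z+f(U)=m,\label{tw}\\
U_z\ge0,\qquad U_z+|U_{zz}|\le Ae^{-\alpha|z|},\qquad |U_m|\le A,\label{decay}\\
AU_z-f'(U+\xi)\ge\beta.\label{stab}
\end{gather}
\end{lem}

Integrating the bounds \eqref{decay} in $m$ and in $z$, we also have
\begin{equation}\label{close}
|U(z,m)-\theta(z)|\le A|m|,\qquad |\theta(z)-\sgn z|\le Ce^{-\alpha|z|}.
\end{equation}

\section{The distance function}

Let $\bar d(x,t)$ be the signed distance from $x$ to $\gamma_t$, positive
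outside. Fix $\delta>0$ so small that the tube $\{|\bar d|<4\delta\}$ lies in
$\Omega\times[0,T]$, that $\bar d$ is smooth there, and that the areas of the
parallel hypersurfaces $\{\bar d(\cdot,t)=\rho\}$, $|\rho|\le2\delta$, lie
between two positive constants. Put $d=\zeta(\bar d)$, where $\zeta$ is smooth,
odd and nondecreasing, equal to the identity on $[0,2\delta]$ and constant on
$[3\delta,\infty)$. Then $d$ is smooth on $\bar\Omega\times[0,T]$,
$\sgn d=\chi$ off $\Gamma$, and
\begin{equation}\label{grad}
\partial_\nu d=0\ \text{ on }\partial\Omega,\qquad
|\nabla d|=1\ \text{ where }|d|<2\delta .
\end{equation}
On $\gamma_t$ we have $d_t=V$ and $\Delta d=H$. By \eqref{flow}, the smooth
function $d_t-\Delta d+h$ vanishes on $\Gamma$. Hence there is a constant $L>0$
such that
\begin{equation}\label{dist}
|d_t-\Delta d+h(t)|\le L|d|\quad\text{on }\bar\Omega\times[0,T].
\end{equation}
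Also $\int_{\gamma_t}V=0$, so that $M_0:=\int_\Omega\sgn d(x,t)\,dx$ does not
depend on $t$. We compare $M_0$ with the mass of a shifted layer,
\[
M(s,t):=\int_\Omega\theta\Big(\frac{d(x,t)+s}{\e}\Big)\,dx .
\]

\begin{lem}\label{mass}
There is $b>0$ such that for $0\le s\le\delta$, $0\le t\le T$ and $0<\e\le1$,
\[
bs-C\e\le\pm\big(M(\pm s,t)-M_0\big)\le C(s+\e).
\]
\end{lem}

\begin{proof}
Using the coarea formula where $|d|<2\delta$, and $|d\pm s|\ge\delta$ elsewhere,
we get
\begin{equation}\label{layer}
\int_\Omega e^{-\alpha|d\pm s|/\e}\,dx\le C\e .
\end{equation}
By \eqref{close}, $M(\pm s,t)$ therefore differs by at most $C\e$ from
\[
\int_\Omega\sgn(d\pm s)\,dx=M_0\pm2\,\big|\{x:\ 0<\mp d(x,t)<s\}\big| .
\]
By the coarea formula again, the last volume lies between $bs/2$ and $Cs$ for
some $b>0$.
\end{proof}

\section{Sub- and supersolutions}

Theorem \ref{main} will follow from a stability estimate for the functions
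\[
\Theta_s(x,t):=\theta\Big(\frac{d(x,t)+s}{\e}\Big)+s,\qquad s\in\R .
\]

\begin{pro}\label{prop}
There are positive constants $\eta_0$ and $C_0$, depending only on $f$, $\Omega$
and $\Gamma$, with the following property. If $0<\e\le\eta\le\eta_0$ and
$g\in C^1(\bar\Omega)$ satisfies
\begin{equation}\label{hyp}
E(g)\le\eta^2,\qquad \Theta_{-\eta}(\cdot,0)\le g\le\Theta_{\eta}(\cdot,0),
\end{equation}
then $\Theta_{-C_0\eta}\le u\le\Theta_{C_0\eta}$ on $\bar\Omega\times[0,T]$.
\end{pro}

We prove this in the next two subsections. We start with
$\eta_0<\min\{1,\delta\}$ and decrease $\eta_0$ finitely many times.

\subsection{Construction of the barriers}

Let $\mu$ be the multiplier of the solution $u$. By Lemma \ref{mult} we may
assume that $|\mu|\le m_0$. With this fixed function $\mu$, define the local
operator
\[
\cP v:=\e^2(v_t-\Delta v)-f(v)+\mu(t),
\]
so that $\cP u=0$. Let $N:=\delta^{-2}\max\big|1-|\nabla d|^2\big|$. By
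\eqref{decay} there is a constant $B>0$ such that
\begin{equation}\label{B}
L|z|U_z+Nz^2|U_{zz}|\le B\qquad\text{for }z\in\R,\ |m|\le m_0 .
\end{equation}
Our barriers are
\begin{equation}\label{v}
v^\pm(x,t):=U\Big(\frac{d(x,t)-a(t)\pm p(t)}{\e},\,\mu(t)\Big)\pm q(t),
\end{equation}
where $a$, $q$ and $p$ are defined on $[0,T]$, in this order, by
\begin{align}
a'&=\e^{-1}c(\mu)-h, & a(0)&=0,\label{a}\\
q'+\beta\e^{-2}q&=B+A|\mu'|, & q(0)&=\eta+A|\mu(0)|,\label{q}\\
p'&=L(|a|+p)+A\e^{-1}q, & p(0)&=\eta.\label{p}
\end{align}
These three functions belong to $C([0,T])\cap C^1((0,T])$, and $p,q>0$.

By Lemma \ref{mult} and $\e\le\eta$, we have $q(0)\le C\eta$, and the right-hand
side $G:=B+A|\mu'|$ of \eqref{q} satisfies $\|G\|_{L^2(0,T)}\le C\eta/\e$.
Solving \eqref{q} and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{qsup}
q(t)\le q(0)+\int_0^te^{-\beta(t-s)/\e^2}G(s)\,ds
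\le q(0)+\frac{\e}{\sqrt{2\beta}}\|G\|_{L^2(0,T)}\le C\eta .
\end{equation}
In particular we may assume that $q\le m_0$. Integrating \eqref{q} over $(0,T)$
gives
\begin{equation}\label{qint}
\frac1\e\int_0^Tq\,dt\le\frac\e\beta\Big(q(0)+\int_0^TG\,dt\Big)\le C\eta .
\end{equation}

\begin{lem}\label{trap}
Let $0<\tau\le T$. If $|a|+p\le\delta$ on $[0,\tau]$, then $v^-\le u\le v^+$ on
$\bar\Omega\times[0,\tau]$.
\end{lem}

\begin{proof}
Write $z=(d-a\pm p)/\e$, and evaluate $U$ and its derivatives at $(z,\mu(t))$.
The chain rule and \eqref{tw} give
\begin{align*}
\cP v^\pm={}&\e U_z\big(d_t-\Delta d-a'+\e^{-1}c(\mu)\pm p'\big)
+(1-|\nabla d|^2)U_{zz}\\
&+\e^2\mu'U_m\pm\e^2q'+f(U)-f(U\pm q).
\end{align*}
We estimate the terms in turn. Since $|d|\le\e|z|+|a|+p$, it follows from
\eqref{a}, \eqref{dist} and \eqref{p} that
\[
\pm\big(d_t-\Delta d-a'+\e^{-1}c(\mu)\pm p'\big)\ge p'-L|d|
\ge A\e^{-1}q-L\e|z| .
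\]
Where $|\nabla d|\ne1$ we have $|d|\ge2\delta$, and hence $\e|z|\ge\delta$.
Therefore $\big|1-|\nabla d|^2\big|\le N\e^2z^2$ everywhere. Finally,
$\pm\big(f(U)-f(U\pm q)\big)=-f'(U+\xi)q$ for some $\xi$ with
$|\xi|\le q\le m_0$. As $U_z\ge0$ and $|U_m|\le A$, we conclude that
\begin{align*}
\pm\cP v^\pm
&\ge\e^2q'+\big(AU_z-f'(U+\xi)\big)q
-\e^2\big(L|z|U_z+Nz^2|U_{zz}|+A|\mu'|\big)\\
&\ge\e^2q'+\beta q-\e^2\big(B+A|\mu'|\big)=0,
\end{align*}
by \eqref{stab}, \eqref{B} and \eqref{q}.

On $\partial\Omega$ we have $\partial_\nu v^\pm=0$ by \eqref{grad}. At $t=0$,
\eqref{close}, \eqref{hyp} and the initial values of $a,p,q$ give
$v^-\le\Theta_{-\eta}\le g\le\Theta_\eta\le v^+$. The lemma now follows from the
comparison principle for the local operator $\cP$.
\end{proof}

\subsection{Conservation of mass locates the barriers}

Let $\tau\in(0,T]$ be the largest time such that $|a|+p\le\delta$ on $[0,\tau]$.
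It exists because $|a(0)|+p(0)=\eta<\delta$. None of the constants below depends
on $\tau$. By Lemmas \ref{mult} and \ref{trap}, \eqref{close} and \eqref{qsup},
\begin{equation}\label{sandwich}
\theta\Big(\frac{d-a-p}{\e}\Big)-C\eta\le u\le
\theta\Big(\frac{d-a+p}{\e}\Big)+C\eta
\qquad\text{on }\bar\Omega\times[0,\tau].
\end{equation}
Mass is conserved, so \eqref{hyp} and Lemma \ref{mass} give
\[
\Big|\int_\Omega u(\cdot,t)-M_0\Big|=\Big|\int_\Omega g-M_0\Big|\le C\eta .
\]
Integrating \eqref{sandwich} over $\Omega$, we thus find
\[
M(-a-p,t)-M_0\le C\eta,\qquad M_0-M(-a+p,t)\le C\eta .
\]
If $a<-p$, apply Lemma \ref{mass} with $s=|a|-p\in(0,\delta]$ to the first
inequality. If $a>p$, apply it with the same $s$ to the second. In both cases
$b(|a|-p)\le C\eta$. Hence, whatever the value of $a$,
\begin{equation}\label{key}
|a|\le p+C\eta\qquad\text{on }[0,\tau].
\end{equation}
Inserting \eqref{key} into \eqref{p} gives $p'\le2Lp+C\eta+A\e^{-1}q$. By
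Gronwall's inequality and \eqref{qint},
\[
p(t)\le e^{2LT}\Big(\eta+CT\eta+\frac A\e\int_0^Tq\Big)\le C\eta
\qquad\text{for }0\le t\le\tau .
\]
Together with \eqref{key}, this shows that $|a|+p\le C_1\eta$ on $[0,\tau]$,
where $C_1$ depends only on $f$, $\Omega$ and $\Gamma$. Take
$\eta_0<\delta/C_1$. Then $|a(\tau)|+p(\tau)<\delta$, and the maximality of
$\tau$ forces $\tau=T$. Since $\theta$ is increasing, Proposition \ref{prop}
follows from \eqref{sandwich}. \qed

\subsection{Proof of Theorem \ref{main}}

Families satisfying \eqref{data} exist. One is $g^\e=\theta(d(\cdot,0)/\e)$, for
which $F(\theta)=(\theta')^2/2$, \eqref{decay} and \eqref{layer} give
$E(g^\e)\le C\e$.

Let $g^\e$ be any family satisfying \eqref{data}, and fix $\eta\in(0,\eta_0]$
with $C_0\eta\le r$. We check \eqref{hyp} for all small $\e$. First,
$E(g^\e)\to0$ by \eqref{data} and dominated convergence. Next, at $t=0$ and for
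small $\e$,
\begin{align*}
g^\e&\le1\le\theta\big(\eta/(2\e)\big)+\eta\le\Theta_\eta
&&\text{where }d\ge-\eta/2,\\
g^\e&\le-1+\eta\le\Theta_\eta&&\text{where }d\le-\eta/2 .
\end{align*}
The inequality $g^\e\ge\Theta_{-\eta}$ is obtained in the same way.

Proposition \ref{prop} therefore applies for all small $\e$. It gives
$|u^\e|\le1+C_0\eta\le1+r$, so that $u^\e$ is also the unique solution on
$[0,T]$ of \eqref{P} with the original $f$. It also gives
\begin{equation}\label{final}
|u^\e-\chi|\le C_0\eta+Ce^{-\alpha C_0\eta/\e}
\qquad\text{where }|d|\ge2C_0\eta,
\end{equation}
in view of \eqref{close}. Each compact subset of
$(\bar\Omega\times[0,T])\setminus\Gamma$ lies in $\{|d|\ge2C_0\eta\}$ when
$\eta$ is small. Letting first $\e\to0$ and then $\eta\to0$ proves the
theorem. \qed

\begin{rem}
For $g^\e=\theta(d(\cdot,0)/\e)$, condition \eqref{hyp} holds with
$\eta=C\sqrt\e$. Then \eqref{final} shows that $u^\e=\chi+O(\sqrt\e)$ uniformly
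outside an $O(\sqrt\e)$ neighbourhood of $\gamma_t$. The expansions of
\cite{CHL} describe specially prepared solutions to any order in $\e$. That
finer information is not needed for Theorem \ref{main}, and our argument does
not provide it.
\end{rem}

\appendix
\section*{Appendix A: Proof of Lemma \ref{wave}}

\emph{Existence.} Let $X=\{w\in C^2_b(\R):w(0)=0\}$. The map
\[
\Phi:X\times\R\to C^0_b(\R),\qquad \Phi(w,c)=w''+cw'+f(w),
\]
is of class $C^1$, and $\Phi(\theta,0)=0$. We show that its derivative at
$(\theta,0)$ is bijective. With $\phi:=\theta'>0$, this means that for each
$k\in C^0_b(\R)$ the equation $w''+f'(\theta)w+c\phi=k$ has exactly one solution
$(w,c)\in X\times\R$. Since $\phi''+f'(\theta)\phi=0$, the equation is
equivalent to
\[
(\phi w'-\phi'w)'=(k-c\phi)\phi .
\]
For $w\in X$, the function $\phi w'-\phi'w=\phi^2(w/\phi)'$ vanishes at
$\pm\infty$. So the only possible solution is
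\[
c=\frac{\int_\R k\phi}{\int_\R\phi^2},\qquad
w(z)=\phi(z)\int_0^z\frac{I(y)}{\phi(y)^2}\,dy,\qquad
I(y):=\int_{-\infty}^y(k-c\phi)\phi=-\int_y^\infty(k-c\phi)\phi .
\]
This pair solves the equation, and we must check that $w\in X$. By \eqref{F},
\[
\frac{\phi'}{\phi}=-\frac{f(\theta)}{\sqrt{2F(\theta)}}
\longrightarrow\mp\sqrt{-f'(\pm1)}\qquad\text{as }z\to\pm\infty .
\]
L'H\^opital's rule then gives $\int_z^\infty\phi\le C\phi(z)$ and
$\int_0^z1/\phi\le C/\phi(z)$ for $z\ge0$, and the corresponding bounds for
$z\le0$. Hence $I/\phi$ is bounded, and so is $w$. By the equation $w''$ is
bounded, and therefore $w'$ is too.

By the inverse function theorem, $(U(\cdot,m),c(m)):=\Phi^{-1}(m)$ is defined
and of class $C^1$ for constants $m$ in some interval $[-m_0,m_0]$. This gives
\eqref{tw} and the bound on $U_m$.

\emph{Estimates.} Since $f'(\pm1)<0$ and $U(\cdot,m)\to\theta$ in $C^2_b(\R)$ as
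$m\to0$, we can choose $\beta,R>0$ and decrease $m_0$ so that, for
$|m|,|\xi|\le m_0$,
\[
f'(U+\xi)\le-\beta\ \text{ if }|z|\ge R,\qquad
U_z\ge\phi/2\ \text{ if }|z|\le R .
\]
The bounded function $W=U_z$ solves $W''+cW'+f'(U)W=0$. Take $\alpha>0$ with
$\alpha^2+\alpha\max|c|\le\beta$. Then $e^{\alpha|z|}$ and $e^{-\alpha|z|}$ are
supersolutions of this equation on the half-lines $|z|\ge R$. For each
$\sigma>0$, the maximum principle yields
\[
-\sigma e^{\alpha|z|}\le W\le Ce^{-\alpha|z|}+\sigma e^{\alpha|z|}
\qquad\text{for }|z|\ge R,
\]
because these inequalities hold at $|z|=R$ and for large $|z|$. Letting
$\sigma\to0$, we obtain $0\le W\le Ce^{-\alpha|z|}$ on $\R$. By the mean value
theorem, every interval of length one contains a point where
$|W'|\le Ce^{-\alpha|z|}$. The identity $(W'+cW)'=-f'(U)W$ extends this bound to
the whole interval. This proves \eqref{decay}. Finally, \eqref{stab} holds for
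$|z|\ge R$ because $U_z\ge0$, and it holds for $|z|\le R$ as soon as
$A\min_{[-R,R]}\phi\ge2(\beta+\Lambda)$. \qed

\end{document}
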